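\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{On Spencer's Neumann problem for elliptic complexes with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spencer proposed a boundary value problem that would extend Hodge theory to elliptic complexes on domains with boundary. The known solutions rest on a priori estimates that require special hypotheses on the symbol. We solve the problem, in the space of sections smooth up to the boundary, for every formally exact elliptic complex with constant coefficients on every smooth strongly convex domain. The Neumann operator need not be bounded on $L^2$, but the Hodge projections turn out to preserve all the Sobolev spaces $H^k$. The main step is the regularity of the Bergman projection of an arbitrary overdetermined elliptic system with constant coefficients, whose characteristic variety may be singular and non-reduced.
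\end{abstract}

\tableofcontents

\section{Introduction}
On a closed manifold, Hodge theory provides an elliptic complex $(E_\bullet,D)$ with an orthogonal decomposition of its smooth sections and a canonical solution of $Du=f$. For a domain with boundary, Spencer \cite{Spe69} proposed to obtain both by solving
\begin{equation}\label{neumann}
(DD^*+D^*D)u=f,\qquad u \text{ and } Du \text{ satisfy the Neumann condition.}
\end{equation}
The Neumann condition on a section says that no boundary term appears when $D^*$ is integrated by parts. The problem \eqref{neumann} is usually not elliptic. Kohn \cite{Koh63} solved it for the Dolbeault complex on strongly pseudoconvex domains. The general theory that followed \cite{KN65,Swe68,GS70,Mac71} starts from an estimate for $\|Du\|^2+\|D^*u\|^2$, which holds under hypotheses such as the $\delta$-estimate or simplicity of the complex characteristics; see also \cite{Tar95}. Sweeney \cite{Swe67} showed that the compactness needed for this method can fail. To our knowledge, without such hypotheses the problem has remained open even for constant coefficients on a ball.

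For constant coefficients on a convex domain, the fundamental principle of Ehrenpreis, Malgrange and Palamodov \cite{Ehr70,Pal70,Hor90} does solve $Du=f$, and there are explicit formulas in special cases \cite{BP89}. These methods lose derivatives and do not control the solution of least norm. We remove the loss by putting suitable Hermitian metrics on a resolution of the coherent sheaf defined by the system. Throughout, $\Omega\subset\RR^n$, $n\geq2$, is a bounded convex domain whose boundary is $C^\infty$ and has positive principal curvatures. We proceed in three steps.

Section 2 treats an arbitrary submodule $M\subset\CC[\zeta_1,\dots,\zeta_n]^r$. We construct a weight $\Psi$ and a covering of $\CC^n$ by ellipsoids $B_\alpha$, both adapted to $\Omega$. When $B_\alpha$ is rescaled to a ball, $M$ moves in a compact Quot scheme. This gives uniform local division and a resolution of bounded curvature, and we deduce the following extension property.

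\begin{proposition}
If holomorphic maps $f_\alpha:B_\alpha\to\CC^r$ agree modulo $M$ on overlaps, then there is an entire map $f$, congruent to $f_\alpha$ modulo $M$ on each $B_\alpha$, with
\[
\int_{\CC^n}|f|^2e^{-\Psi}\leq C\sum_\alpha\int_{B_\alpha}|f_\alpha|^2e^{-\Psi}.
\]
\end{proposition}

The \v{C}ech and $\db$ part of the argument follows H\"ormander \cite[\S7.6]{Hor90}, whose estimates lose a power of $1+|\zeta|^2$. Here the two sides have the same weight.

In section 3 we use this to show that the $L^2$ solutions of an elliptic system are spanned, in a stable way, by wave packets that are exact solutions and concentrate at the boundary. Inverting their Gram matrix gives our first main result.

\begin{theorem}\label{bergman}
Let $P$ be an elliptic system with constant coefficients, possibly overdetermined, and let $\Pi$ be the orthogonal projection of $L^2(\Omega,\CC^r)$ onto $\{u:Pu=0\}$.
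\begin{enumerate}
\item[(i)] $\Pi$ is bounded on $H^k(\Omega)$ for every integer $k\geq0$.
\item[(ii)] If $f\in L^2$ is smooth on a relatively open subset of $\Ob$, then so is $\Pi f$.
\item[(iii)] The commutator $[\Pi,\chi]$ is compact for every $\chi\in C(\Ob)$.
\end{enumerate}
\end{theorem}

For $P=\db$ these are consequences of Kohn's theorem. In section 4 we apply Theorem \ref{bergman} to the system $Du=D^*u=0$ and solve Spencer's problem. The terminology is recalled in Definitions \ref{complex} and \ref{condition}.

\begin{theorem}\label{main}
Let $(E_\bullet,D)$ be a formally exact elliptic complex with constant coefficients.
\begin{enumerate}
\item[(i)] In every degree $q$, the orthogonal projection $\Pi_q$ of $L^2(\Omega,E_q)$ onto the kernel of $D$ has properties (i) and (ii) of Theorem \ref{bergman}.
\item[(ii)] For $q\geq1$ and $f\in C^\infty(\Ob,E_q)$, the problem \eqref{neumann} has a unique solution $u\in C^\infty(\Ob,E_q)$. The same holds for $q=0$ with $f$ and $u$ orthogonal to $\ker D$. The map $f\mapsto u$ is continuous in the $C^\infty$ topology.
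\end{enumerate}
\end{theorem}

One cannot ask in addition that $f\mapsto u$ be bounded on $L^2$, as it is in Kohn's theorem: Example \ref{loss} shows that on the ball any number of derivatives may be lost. We prove nothing about variable coefficients.

\section{Hermitian resolutions of polynomial modules}
\subsection{A compact family of resolutions}
Let $S=\CC[\zeta_1,\dots,\zeta_n]$ and let $S_j$ be the space of polynomials of degree at most $j$. Fix a submodule $M\subset S^r$, and let $\mc M\subset\mc O^r$ be the analytic sheaf it generates. By Krull's theorem, a germ lies in $\mc M$ if and only if its Taylor series lies in the module of formal series generated by $M$. This is a family of linear conditions on finite jets. In particular, sections of $\mc M$ are closed under locally uniform limits.

Extend $M$ to a coherent subsheaf $\mc F\subset\mc O^r_{\mathbb P^n}$, and let $\mc Q$ be the set of coherent subsheaves of $\mc O^r_{\mathbb P^n}$ with the same Hilbert polynomial as $\mc F$. By the construction of the Quot scheme \cite{Nit05}, there is an integer $d$ such that every $\mc G\in\mc Q$ is $d$-regular, and $\mc G\mapsto H^0(\mc G(d))\subset S_d^r$ identifies $\mc Q$ with a compact subset of a Grassmannian.

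\begin{definition}
For $\mc G\in\mc Q$ set $W_{-1}=\CC^r$, $W_0(\mc G)=H^0(\mc G(d))$ and, using the Koszul differential,
\[
W_i(\mc G)=\ker\Big(\textstyle\bigwedge^iS_1\otimes W_0(\mc G)\to\bigwedge^{i-1}S_1\otimes S_{d+1}^r\Big),\qquad i\geq1.
\]
For $\zeta\in\CC^n$, let $\kappa_\zeta:W_i\to W_{i-1}$ be evaluation at $\zeta$ if $i=0$, and contraction with the evaluation functional on $S_1$ if $i\geq1$. We fix Hermitian norms on the ambient spaces $\bigwedge^iS_1\otimes S_d^r$.
\end{definition}

Since $\mc G$ is $d$-regular, the module $\bigoplus_{j\geq d}H^0(\mc G(j))$ has a linear minimal resolution of length at most $n$, given by these spaces and maps \cite[Chapters 4 and 7]{Eis05}. So on $\CC^n$ we have an exact sequence
\begin{equation}\label{resolution}
0\to W_n\otimes\mc O\xrightarrow{\kappa}\cdots\xrightarrow{\kappa}W_0\otimes\mc O\xrightarrow{\kappa}\mc O^r
\end{equation}
whose last map has image $\mc G$. The dimensions of the $W_i(\mc G)$ are determined by the Hilbert polynomial, so these spaces form continuous vector bundles over $\mc Q$.

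An affine automorphism $\gamma$ of $\CC^n$ acts on polynomials by pull-back. It preserves $\mc Q$, and $W_i(\gamma^*\mc G)=\gamma^*W_i(\mc G)$. The operation that sends a section $c$ to $z\mapsto\gamma^*\big(c(\gamma z)\big)$ commutes with $\kappa$. We write $B(\rho)$ for the ball of radius $\rho$ about $0$ in $\CC^n$.

\begin{lemma}\label{lifting}
For each $\rho>0$ there are $\rho'\in(0,\rho)$ and $C$ with the following property. Let $\mc G\in\mc Q$, $i\geq0$, and let $f:B(\rho)\to W_{i-1}(\mc G)$ be bounded, holomorphic and locally in the image of $\kappa$. Then $f=\kappa g$ on $B(\rho')$, with $g$ holomorphic and $\sup_{B(\rho')}|g|\leq C\sup_{B(\rho)}|f|$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat $\mc G$ near a fixed $\mc G_0$, where we trivialize the bundles $W_i$. For a compact polycylinder $Y$, let $\mc B_i$ be the Banach space of continuous maps $Y\to W_i$ that are holomorphic in the interior. By Douady's theorem on privileged neighbourhoods \cite[\S7]{Dou66}, there is such a neighbourhood $Y\subset B(\rho)$ of $0$ for which the complex $0\to\mc B_n\to\dots\to\mc B_{-1}$ of $\mc G_0$ is exact with closed complemented images. Hence there are bounded maps $\sigma:\mc B_{i-1}\to\mc B_i$ with $\kappa\sigma+\sigma\kappa=1$ on $\mc B_i$, $i\geq0$, when $\mc G=\mc G_0$.

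For $\mc G$ near $\mc G_0$, the operator $J=\kappa\sigma+\sigma\kappa$ has an inverse of norm at most $2$, and it commutes with $\kappa:\mc B_{i+1}\to\mc B_i$ for $i\geq0$. Cartan's Theorem B gives $f=\kappa g_0$ on $B(\rho)$. On $Y$ we have $g_0=\kappa J^{-1}\sigma g_0+J^{-1}\sigma f$, so we may take $g=J^{-1}\sigma f$.
\end{proof}

\subsection{Cells and metrics of bounded curvature}
Write $\zeta=\eta+i\xi$ with $\eta,\xi\in\RR^n$, and put $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$ and $\lambda=\jb\eta$. The dot product is bilinear.

\begin{definition}
Set
\[
A_\eta=\lambda^{1/2}I+\lambda^{-1}\eta\eta^t,\qquad \gamma_\zeta(z)=\zeta+A_\eta z.
\]
The \emph{cell} of radius $\rho$ at $\zeta$ is $B_\zeta(\rho)=\gamma_\zeta(B(\rho))$. We give the trivial bundle with fibre $W_i=W_i(\mc F)$ the Hermitian metric $|w|_\zeta=|\gamma_\zeta^*w|$. For $i=-1$ this is the standard metric on $\CC^r$.
\end{definition}

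The matrix $A_\eta$ acts by $\lambda^{1/2}$ on $\eta^\perp$, and by a number in $[\lambda,2\lambda]$ on $\eta$. Thus a cell of fixed radius has volume comparable to $\lambda^{n+1}$. The maps $\kappa_\zeta$ are bounded for these metrics, uniformly in $\zeta$, because $\gamma_\zeta^*\kappa_\zeta=\kappa_0\gamma_\zeta^*$.

\begin{lemma}\label{cells}
There is a constant $C_1$, depending only on $n,r,d$, such that:
\begin{enumerate}
\item[(a)] On $B_{\zeta_0}(1/4)$, each of $\lambda$, $\jb\zeta$, $|A_\eta^{-1}\cdot|$ and $|\cdot|_\zeta$ is within a factor $C_1$ of its value at $\zeta_0$.
\item[(b)] If $\rho\leq1/4$ and $B_\zeta(\rho)$ meets $B_{\zeta'}(\rho)$, then $B_\zeta(\rho)\subset B_{\zeta'}(C_1\rho)$.
\item[(c)] The Chern curvature of $W_i$ has norm at most $C_1$ with respect to the metric $|A_\eta^{-1}\cdot|$ on $\CC^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=\gamma_{\zeta_0}(z)$ with $|z|\leq1/4$, and write $A_0,\lambda_0$ for the values at $\zeta_0$. Then $|\zeta-\zeta_0|\leq\lambda_0/2$, which settles (a) for $\lambda$ and $\jb\zeta$. We have $\gamma_\zeta=\gamma_{\zeta_0}\circ\beta_z$ with $\beta_z(y)=z+A_0^{-1}A_\eta y$, and
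\[
A_0^{-1}A_\eta=(\lambda/\lambda_0)^{1/2}\,\lambda_0^{1/2}A_0^{-1}+(A_0^{-1}\eta_0+\operatorname{Re}z)(\eta/\lambda)^t .
\]
Since $\|A_0\|\leq2\lambda_0$, this matrix is bounded in $C^2$ as a function of $z$, independently of $\zeta_0$. Its determinant is bounded below. So $\beta_z$ stays in a fixed compact set of affine automorphisms, which gives (a) and (b). Finally $|w|_\zeta=|\beta_z^*\gamma_{\zeta_0}^*w|$. In a constant frame that is orthonormal at $\zeta_0$, the matrix of the metric is therefore bounded in $C^2$ as a function of $z$. This gives (c).
\end{proof}

Put $\rho_{-1}=1/8$, and define $\rho_i=(\rho_{i-1}/C_1)'$ for $0\leq i\leq n$ by Lemma \ref{lifting}. Let $\varepsilon=\rho_n/2$. Choose a maximal set of points $\zeta_\alpha=\eta_\alpha+i\xi_\alpha$ whose cells of radius $\varepsilon/C_1$ are disjoint. We write $\lambda_\alpha$, $A_\alpha$, $B_\alpha(\rho)$ for the objects attached to $\zeta_\alpha$, and $B_\alpha=B_\alpha(1/4)$. By Lemma \ref{cells}, the cells $B_\alpha(\varepsilon)$ cover $\CC^n$, and the cells $B_\alpha$ have bounded overlap. There is a smooth partition of unity $\chi_\alpha$, with support in $B_\alpha(2\varepsilon)$, whose differentials are uniformly bounded for the metric $|A_\eta^{-1}\cdot|$.

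\subsection{Extension without loss}
We may assume $0\in\Omega$. Let $h_1(\eta)=\sup_{x\in\Omega}x\cdot\eta$ and $F(s)=2\jb s-\log\jb s$. For $s\geq0$ we have $F'(s)\asymp s/\jb s$ and $F''(s)\asymp\jb s^{-2}$. Let $z'$ be the component of $z\in\RR^n$ orthogonal to $\eta\neq0$. Strong convexity gives $\operatorname{Hess}h_1(z)\asymp|z'|^2/|\eta|$, and $0\in\Omega$ gives $|z|\asymp|z'|+|dh_1(z)|$. Hence
\begin{equation}\label{hessian}
\operatorname{Hess}(F\circ h_1)(z)\asymp\lambda^{-1}|z'|^2+\lambda^{-2}|z|^2\asymp|A_\eta^{-1}z|^2 .
\end{equation}
The function $F\circ h_1$ is positive, Lipschitz and of class $C^{1,1}$. Let $\Phi_1$ be its convolution with a nonnegative mollifier supported in $|\eta|<1/4$. Then $\Phi_1$ also satisfies \eqref{hessian}, and $\Phi_1=2h_1-\log\lambda+O(1)$. The form $\omega=i\partial\db\Phi_1$ is K\"ahler on $\CC^n$ and comparable to $|A_\eta^{-1}\cdot|^2$.

Choose an integer $p$ so large that $K=2p-(n+1)/2$ satisfies, in the sense of Nakano,
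\begin{equation}\label{nakano}
i\Theta(W_i)+\tfrac12K\,\omega\otimes\mathrm{Id}\geq\omega\otimes\mathrm{Id}\qquad\text{for all }i.
\end{equation}
By Lemma \ref{cells}(c), one value of $p$ works for all $\mc F\in\mc Q$. We now \emph{replace $\Omega$ by $K\Omega$}, whose support function is $h=Kh_1$. In the application this replaces a system $P(\partial)$ by $P(K\partial)$. That moves $\mc F$ within $\mc Q$, so \eqref{nakano} remains true. For $1/2\leq t\leq1$ put
\[
\Psi_t=tK\Phi_1(\eta)+p\log(1+|\zeta|^2),\qquad\Psi=\Psi_1 .
\]
Then $\Psi_t\leq\Psi$, and
\begin{equation}\label{weight}
e^{-\Psi}\asymp e^{-2h(\eta)}\lambda^{2p-(n+1)/2}\jb\zeta^{-2p}.
\end{equation}

Let $\nu_\alpha=\eta_\alpha/|\eta_\alpha|$, or any real unit vector if $\eta_\alpha=0$. Let $x_\alpha\in\partial\Omega$ be the point with outer normal $\nu_\alpha$. By strong convexity,
\begin{equation}\label{convex}
(x_\alpha-x)\cdot\nu_\alpha\geq c|x-x_\alpha|^2,\qquad x\in\Ob .
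\end{equation}
If $\lambda_\alpha\geq2$ and $\zeta\in B_\alpha$, then $\eta=s\nu_\alpha+\eta'$ with $s\geq\lambda_\alpha/4$, $\eta'\perp\nu_\alpha$ and $|\eta'|\leq\lambda_\alpha^{1/2}$. So \eqref{convex} gives $0\leq h(\eta)-x_\alpha\cdot\eta\leq C$ on $B_\alpha$. This is also clear if $\lambda_\alpha\leq2$. Consequently there are numbers $c_{\alpha,t}>0$ such that, uniformly in $\alpha$ and $t$,
\begin{equation}\label{localweight}
e^{-\Psi_t}\asymp c_{\alpha,t}\,|e^{-tx_\alpha\cdot\zeta}|^2\qquad\text{on }B_\alpha .
\end{equation}

\begin{proposition}\label{extension}
Let $f_\alpha:B_\alpha\to\CC^r$ be holomorphic, with $f_\alpha-f_\beta$ a section of $\mc M$ on $B_\alpha\cap B_\beta$. If the sum below is finite, there is an entire $f$ such that each $f-f_\alpha$ is a section of $\mc M$ on $B_\alpha$ and
\[
\int_{\CC^n}|f|^2e^{-\Psi_t}\leq C\sum_\alpha\int_{B_\alpha}|f_\alpha|^2e^{-\Psi_t}.
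\]
The integrals are taken with Lebesgue measure, and $C$ does not depend on $t\in[1/2,1]$.
\end{proposition}

\begin{proof}
Call $(\alpha_0,\dots,\alpha_{i+1})$ a simplex if the cells $B_{\alpha_j}(2\varepsilon)$ have a common point. Put $c^{-1}_\alpha=f_\alpha$. For $0\leq i\leq n$ we attach to each simplex a holomorphic map $c^i:B_{\alpha_0}(\rho_i)\to W_i$ such that $\kappa c^i=\check\delta c^{i-1}$, where $\check\delta$ is the \v{C}ech coboundary, and
\begin{equation}\label{cechbound}
\operatorname{vol}(B_{\alpha_0})\sup_{B_{\alpha_0}(\rho_i)}|c^i_{\alpha_0\dots\alpha_{i+1}}|^2e^{-\Psi_t}\leq C\sum_j\int_{B_{\alpha_j}}|f_{\alpha_j}|^2e^{-\Psi_t}.
\end{equation}
For $i=-1$ the bound follows from \eqref{localweight} and the mean value inequality. Given $c^{i-1}$, the map $\check\delta c^{i-1}$ is defined on $B_{\alpha_0}(\rho_{i-1}/C_1)$ by Lemma \ref{cells}(b). It is locally in the image of $\kappa$: by hypothesis if $i=0$, and otherwise because $\kappa\check\delta c^{i-1}=\check\delta^2c^{i-2}=0$ and \eqref{resolution} is exact. Multiply it by $e^{-tx_{\alpha_0}\cdot\zeta}$, pull it back by $\gamma=\gamma_{\zeta_{\alpha_0}}$, and apply Lemma \ref{lifting} to $\gamma^*\mc F\in\mc Q$. Undoing the two operations gives $c^i$, and \eqref{cechbound} follows from \eqref{localweight} and Lemma \ref{cells}(a).

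Define smooth $W_i$-valued $(0,i+1)$-forms
\[
\psi^i=\sum c^i_{\alpha_0\dots\alpha_{i+1}}\,\chi_{\alpha_0}\,\db\chi_{\alpha_1}\wedge\dots\wedge\db\chi_{\alpha_{i+1}},\qquad -1\leq i\leq n.
\]
Since $\sum\chi_\alpha=1$ and $\sum\db\chi_\alpha=0$, we have $\kappa\psi^i=\db\psi^{i-1}$. Also $\psi^n=0$ for reasons of degree. By \eqref{cechbound} and bounded overlap, each $\int|\psi^i|_\omega^2e^{-\Psi_t}$ is bounded by the right side of the asserted inequality.

By \eqref{nakano}, the metric $|\cdot|^2_\zeta e^{-\Psi_t}$ on $W_i$ has Nakano curvature at least $\omega\otimes\mathrm{Id}$. We apply the $L^2$ existence theorem \cite[Theorem VIII.6.1]{Dem12} after multiplying by $d\zeta_1\wedge\dots\wedge d\zeta_n$. It shows that every smooth $\db$-closed $W_i$-valued $(0,q)$-form $\psi$ of finite norm, $q\geq1$, equals $\db\theta$ with $\int|\theta|^2_\omega e^{-\Psi_t}\leq\int|\psi|^2_\omega e^{-\Psi_t}$. The solution of least norm is smooth. Starting from $\theta^n=0$, we solve
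\[
\db\theta^i=\psi^i-\kappa\theta^{i+1},\qquad i=n-1,\dots,0 .
\]
The right side is closed, since its $\db$ is $\kappa(\psi^{i+1}-\db\theta^{i+1})$ and $\kappa^2=0$. For the same reason $f=\psi^{-1}-\kappa\theta^0$ is entire, and it satisfies the required estimate.

On $B_\beta(\varepsilon)$ we have $f-f_\beta=\kappa\big(\sum_\alpha\chi_\alpha c^0_{\beta\alpha}-\theta^0\big)$. Take Taylor series and keep the purely holomorphic terms. Krull's theorem then shows that $f-f_\beta$ is a section of $\mc M$ on $B_\beta(\varepsilon)$. These cells cover $\CC^n$, so the proof is complete.
\end{proof}

\section{Regularity of the Bergman projection}
\subsection{Elliptic systems and the Laplace transform}
For a compactly supported distribution $v$ we write $\hat v(\zeta)=\int v(x)e^{x\cdot\zeta}dx$. Functions on $\Omega$ are extended by zero. Thus $H^k_0(\Omega)$ consists of the elements of $H^k(\RR^n)$ supported in $\Ob$. We need the classical division theorem in the following form.

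\begin{lemma}\label{division}
Let $R$ be a polynomial matrix, and let $g$ be a distribution supported in a compact convex set $Y$, with $\hat g$ locally in the image of $R(\zeta)$. Then $g=R(-\partial)w$ for a distribution $w$ supported in $Y$. If $Y=\Ob$ and $g\in C^\infty(\RR^n)$, then $w$ can be taken in $C^\infty(\RR^n)$.
\end{lemma}

\begin{proof}
By Cartan's Theorem B and \cite[Theorem 7.6.11]{Hor90}, there is $N$, depending only on $R$, with the following property. If $\varphi$ is plurisubharmonic with uniformly bounded oscillation on unit balls, then $\hat g=Rf$ with $f$ entire and
\[
\int|f|^2e^{-\varphi}\jb\zeta^{-2N}\leq C\int|\hat g|^2e^{-\varphi}.
\]
Taking $\varphi=2\sup_{x\in Y}x\cdot\eta+k\log\jb\zeta$ with $k$ large, the Paley--Wiener theorem gives the first assertion.

For the second, take $\varphi_k(\zeta)=\log\sup|\hat v(\zeta)|^2$, where $v$ runs over the unit ball of $H_0^k(\Omega)$. This function is plurisubharmonic. Its oscillation on unit balls is bounded, because multiplication by $e^{x\cdot z}$, $|z|\leq1$, is uniformly bounded on $H^k_0$. Testing on a bump of radius $c/\jb\zeta$ near the point where $x\cdot\eta$ is largest, and integrating by parts, we obtain respectively the two bounds
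\[
2h-k'\log\jb\zeta-C\leq\varphi_k\leq2h-2k\log\jb\zeta+C
\]
for some $k'$. So for every $j$ there is $j'$ such that data in $H_0^{j'}$ admit a solution in $H_0^j$.

Let the columns of $R'$ generate the relations among the columns of $R$. Applying what we have proved to $R$ and to $R'$, we find solutions $w_j\in H^j_0$ with $w_{j+1}-w_j=R'(-\partial)a_j$ and $a_j\in H_0^{j+\deg R'}$. Choose $b_j\in C_c^\infty(\Omega)$ with $\|R'(-\partial)(a_j-b_j)\|_{H^j}\leq2^{-j}$. Then $w=w_1+\sum_jR'(-\partial)(a_j-b_j)$ is a solution that lies in every $H_0^j$.
\end{proof}

\begin{definition}
A matrix $P=P(\partial)$ with $r$ columns is \emph{elliptic} if $P'P=Q\cdot\mathrm{Id}$ for some polynomial matrix $P'$ and some scalar elliptic operator $Q(\partial)$ of positive order.
\end{definition}

This holds when the principal symbol of $P$ is injective at nonzero real covectors, with $Q=\det(P^*P)$. Fix such a system and let $\mc H=\{u\in L^2(\Omega,\CC^r):Pu=0\}$. Its orthogonal complement is the closure of $P^*C_c^\infty(\Omega)$, where $P^*=\bar P^t(-\partial)$ and the bar conjugates the coefficients. We apply section 2 to the module $M$ generated by the columns of $\bar P^t(\zeta)$. If $v\perp\mc H$, then $\hat v$ is a section of $\mc M$.

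Outside $V=\{\bar Q=0\}$ we have $\mc M=\mc O^r$. The principal part of $\bar Q$ does not vanish at nonzero complex multiples of real vectors. By compactness,
\begin{equation}\label{elliptic}
|\zeta|\leq C\big(1+\operatorname{dist}(\zeta,\CC\nu)\big)\qquad\text{for }\zeta\in V\text{ and real unit vectors }\nu .
\end{equation}
Let $\mc I$ be the set of indices $\alpha$ for which $B_\alpha$ meets $V$, and let $y_\alpha$ be the orthogonal projection of $\xi_\alpha$ onto $\nu_\alpha^\perp$. We claim that
\begin{equation}\label{comparable}
\jb{\zeta_\alpha}\asymp\lambda_\alpha\asymp\jb{y_\alpha},\qquad\alpha\in\mc I .
\end{equation}
Take $\zeta\in V\cap B_\alpha$. With $\nu$ parallel to $\xi$, \eqref{elliptic} gives $|\zeta|\leq C\lambda$. With $\nu=\nu_\alpha$ it gives $\lambda_\alpha\leq C(|y_\alpha|+\lambda_\alpha^{1/2})$. The claim follows. Since the points $\zeta_\alpha$ are uniformly separated, $\sum_{\alpha\in\mc I}e^{-c\lambda_\alpha}$ is finite for every $c>0$.

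\subsection{Wave packets}
From now on all indices lie in $\mc I$, unless stated otherwise.

\begin{definition}
Let $\mc H_\alpha$ be the orthogonal complement of the sections of $\mc M$ in the Hilbert space of holomorphic maps in $L^2(B_\alpha,e^{-\Psi})^r$. For $v\in L^2(\Omega,\CC^r)$, let $T_\alpha v$ be the orthogonal projection of $\hat v|_{B_\alpha}$ onto $\mc H_\alpha$.
\end{definition}

Each $T_\alpha$ is compact and vanishes on $\mc H^\perp$. For $f\in\mc H_\alpha$ with $\|f\|\leq1$, the substitution $\zeta=\zeta_\alpha+A_\alpha z$ gives
\[
T_\alpha^*f(x)=\int_{B_\alpha}f(\zeta)e^{x\cdot\bar\zeta}e^{-\Psi}=e^{(x-x_\alpha)\cdot\bar\zeta_\alpha}\,\phi\big(A_\alpha(x-x_\alpha)\big),
\]
where $\phi(y)=\int_{B_\alpha}f(\zeta)e^{x_\alpha\cdot\bar\zeta+y\cdot\bar z}e^{-\Psi}$. By \eqref{weight} and the Cauchy--Schwarz inequality, all derivatives of $\phi$ satisfy
\begin{equation}\label{phibound}
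|\partial^\mu\phi(y)|\leq C\lambda_\alpha^{(n+1)/4}e^{|y|/4}.
\end{equation}

\begin{definition}
A \emph{packet} at $\alpha$ is a finite sum of functions
\[
e^{(x-x_\alpha)\cdot\bar\zeta_\alpha}\,b(x)\,\big(\lambda_\alpha^{1/2}(x-x_\alpha)\big)^\mu\,\phi\big(A_\alpha(x-x_\alpha)\big)
\]
with $\phi$ as in \eqref{phibound}. It is understood that the number of terms, the multi-indices $\mu$ and the $C^\infty(\Ob)$ seminorms of $b$ are bounded independently of $\alpha$.
\end{definition}

Along the boundary these behave like the wave packets of \cite{CF78}. Put $\tau=(x_\alpha-x)\cdot\eta_\alpha\geq0$. By \eqref{convex} we have $\lambda_\alpha|x-x_\alpha|^2\leq C(1+\tau)$, and so $|A_\alpha(x-x_\alpha)|\leq\tau+C(1+\tau)^{1/2}$. Hence every packet satisfies
\begin{equation}\label{packetbound}
|u(x)|\leq C\lambda_\alpha^{(n+1)/4}e^{-\tau/2}\qquad\text{on }\Ob .
\end{equation}
The part of $\Omega$ where $\tau\leq s$ has volume at most $C\big((1+s)/\lambda_\alpha\big)^{(n+1)/2}$. So packets are uniformly bounded in $L^2(\Omega)$.

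\begin{lemma}\label{orthogonality}
If $u$ and $u'$ are packets at $\alpha$ and $\beta$, then $|(u,u')|\leq C_Nd_{\alpha\beta}^{-N}$ for every $N$, where
\[
d_{\alpha\beta}=1+\frac{|x_\alpha-x_\beta|}{\lambda_\alpha^{-1/2}+\lambda_\beta^{-1/2}}+\frac{|y_\alpha-y_\beta|}{\lambda_\alpha^{1/2}+\lambda_\beta^{1/2}} .
\]
\end{lemma}

\begin{proof}
If $L$ is a symmetric operator on $C^\infty(\Ob)$ and $s,s'$ are real, then
\begin{equation}\label{binomial}
(s-s')^N(u,u')=\sum_k\binom Nk\big((s-L)^ku,\,(L-s')^{N-k}u'\big).
\end{equation}
Multiplication by a component of $\lambda_\alpha^{1/2}(x-x_\alpha)$ preserves packets at $\alpha$. So \eqref{binomial}, with $L$ a coordinate function, gives the decay in $x_\alpha-x_\beta$.

Let $a$ be a smooth real vector field on $\Ob$ that equals, on $\partial\Omega$, the tangential part of the $j$-th basis vector. Then $L=i(a\cdot\partial+\frac12\operatorname{div}a)$ is symmetric on $C^\infty(\Ob)$. We have $a(x_\alpha)\cdot\eta_\alpha=0$ and $i\,a(x_\alpha)\cdot\bar\zeta_\alpha=y_{\alpha,j}$. We claim that $\lambda_\alpha^{-1/2}(L-y_{\alpha,j})$ preserves packets at $\alpha$. Differentiating $b$ or the monomial is harmless. Differentiating the exponential and $\phi$ produces the factors
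\[
\lambda_\alpha^{-1/2}\big(a(x)-a(x_\alpha)\big)\cdot\bar\zeta_\alpha,\qquad
\lambda_\alpha^{-1/2}A_\alpha a(x)=a(x)+\frac{\eta_\alpha\cdot\big(a(x)-a(x_\alpha)\big)}{\lambda_\alpha^{3/2}}\,\eta_\alpha .
\]
Since $|\zeta_\alpha|\leq C\lambda_\alpha$, Taylor's formula shows that both are affine in $\lambda_\alpha^{1/2}(x-x_\alpha)$, with coefficients bounded in $C^\infty(\Ob)$. This proves the claim, and \eqref{binomial} gives the decay in $y_\alpha-y_\beta$.
\end{proof}

\begin{lemma}\label{counting}
Put $\Lambda_\alpha=\jb{y_\alpha}^{1/2}$. Then
\begin{equation}\label{temperate}
|\Lambda_\alpha-\Lambda_\beta|\leq Cd_{\alpha\beta},\qquad \Lambda_\alpha/\Lambda_\beta\leq Cd_{\alpha\beta},\qquad|x_\alpha-x_\beta|\leq Cd_{\alpha\beta}^2\Lambda_\alpha^{-1},
\end{equation}
and $\sup_\alpha\sum_\beta d_{\alpha\beta}^{-N}$ is finite for large $N$.
\end{lemma}

\begin{proof}
By \eqref{comparable}, $\Lambda_\alpha\asymp\lambda_\alpha^{1/2}$. Also $|\Lambda_\alpha-\Lambda_\beta|\leq|y_\alpha-y_\beta|/(\Lambda_\alpha+\Lambda_\beta)$. This gives the first inequality, and the other two follow from it.

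Suppose $d_{\alpha\beta}\leq R$. Then $(\lambda_\beta/\lambda_\alpha)^{\pm1}\leq CR^2$, $|\nu_\alpha-\nu_\beta|\leq CR^2\lambda_\alpha^{-1/2}$ and $|y_\alpha-y_\beta|\leq CR^2\lambda_\alpha^{1/2}$. A point of $B_\beta$ has the form $iy_\beta+s\nu_\beta+O(\lambda_\beta^{1/2})$ with $s\in\CC$, $|s|\leq C\lambda_\beta$. Its difference from $\zeta_\alpha$ therefore has length at most $CR^2\lambda_\alpha$, and the component orthogonal to $\nu_\alpha$ has length at most $CR^4\lambda_\alpha^{1/2}$. Thus $B_\beta\subset B_\alpha(CR^4)$. The cells $B_\beta(\varepsilon/C_1)$ are disjoint, so a comparison of volumes shows that there are at most $CR^{10n+2}$ such $\beta$.
\end{proof}

For $k\geq0$ let $\ell_k$ be the Hilbert space of families $c_\alpha\in\mc H_\alpha$ with $\sum\Lambda_\alpha^{2k}\|c_\alpha\|^2<\infty$. By the two lemmas and Schur's test, the Gram matrix $G=(T_\alpha T_\beta^*)$ is bounded on $\ell_0$. Hence $T=(T_\alpha):L^2(\Omega,\CC^r)\to\ell_0$ is bounded, and $G=TT^*$.

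\subsection{The lower bound}
Let $\delta(x)$ be the distance from $x$ to $\partial\Omega$. Elements of $\mc H$ satisfy $Qu=0$. Interior elliptic estimates on Whitney balls therefore give
\begin{equation}\label{interior}
\|\delta^{|\mu|}\partial^\mu u\|\leq C_\mu\|u\|,\qquad u\in\mc H .
\end{equation}

\begin{lemma}\label{pairing}
For $w\in\mc E'(\Omega)^r$ and $u\in\mc H$ we have $|(w,u)|^2\leq C\|u\|^2\int|\hat w|^2e^{-\Psi}$.
\end{lemma}

\begin{proof}
For each $j\geq0$ choose a maximal $2^{-j/2}$-separated set of real unit vectors $\nu$, and let $x(\nu)$ be the boundary point with normal $\nu$. For a large constant $C_2$, put
\begin{align*}
\Gamma_{j\nu}&=\{x\in\Omega:\ C_2^{-1}2^{-j}<\delta(x)<C_22^{-j},\ |x-x(\nu)|<C_22^{-j/2}\},\\
Z_{j\nu}&=\{\eta\in\RR^n:\ 2^j\leq|\eta|\leq2^{j+1},\ |\eta/|\eta|-\nu|\leq2^{-j/2}\}.
\end{align*}
Both families have bounded overlap, and $\operatorname{vol}Z_{j\nu}\asymp2^{j(n+1)/2}$. There is a partition of unity $\vartheta_{j\nu}\in C_c^\infty(\Gamma_{j\nu})$ on $\Omega$ with $|\partial^\mu\vartheta_{j\nu}|\leq C_\mu2^{j|\mu|}$. For $x\in\Gamma_{j\nu}$ and $\eta\in Z_{j\nu}$, smoothness of the boundary gives
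\[
0\leq h(\eta)-x\cdot\eta\leq C|\eta|\big(\delta(x)+|x-x(\eta/|\eta|)|^2\big)\leq C .
\]
Apply Plancherel's formula to $(w,\vartheta_{j\nu}u)=(e^{x\cdot\eta}w,\,e^{-x\cdot\eta}\vartheta_{j\nu}u)$. For $\eta\in Z_{j\nu}$ we get
\[
|(w,\vartheta_{j\nu}u)|^2\leq C\,2^{2jp}e^{-2h(\eta)}\int_{\RR^n}|\hat w(\eta+i\xi)|^2\jb\zeta^{-2p}d\xi\ \sum_{|\mu|\leq p}\|\delta^{|\mu|}\partial^\mu u\|^2_{L^2(\Gamma_{j\nu})}.
\]
Average over $Z_{j\nu}$. By \eqref{weight}, the factor in front of the sum becomes at most $C\int_{Z_{j\nu}+i\RR^n}|\hat w|^2e^{-\Psi}$. Now sum over $j$ and $\nu$, using the Cauchy--Schwarz inequality and \eqref{interior}.
\end{proof}

\begin{proposition}\label{lower}
For all $v\in L^2(\Omega,\CC^r)$ we have $\|\Pi v\|\leq C\|Tv\|$.
\end{proposition}

\begin{proof}
By density we may take $v\in C_c^\infty(\Omega)^r$. Then $\|T_\alpha v\|=O(e^{-c\lambda_\alpha})$ for some $c>0$ depending on $v$. Put $f_\alpha=T_\alpha v$ for $\alpha\in\mc I$, and $f_\alpha=0$ for the other cells. Each $f_\alpha$ is congruent to $\hat v$ modulo $\mc M$. For $t<1$ close to $1$, Proposition \ref{extension} gives an entire $f$, congruent to $\hat v$, with
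\[
\int|f|^2e^{-\Psi_t}\leq C\sum_{\alpha\in\mc I}e^{C(1-t)\lambda_\alpha}\|T_\alpha v\|^2<\infty .
\]
By the mean value inequality and the Paley--Wiener theorem, $f=\hat w$ with $w$ supported in $t\Ob$. Take $t$ so close to $1$ that $v$ is also supported there. Lemma \ref{division} gives $v-w=P^*w'$ with $w'$ supported in $t\Ob\subset\Omega$. Hence $(v,u)=(w,u)$ for $u\in\mc H$. Since $\Psi_t\leq\Psi$, Lemma \ref{pairing} yields
\[
\|\Pi v\|^2\leq C\sum_{\alpha\in\mc I}e^{C(1-t)\lambda_\alpha}\|T_\alpha v\|^2,
\]
with $C$ independent of $t$ and $v$. Let $t\to1$.
\end{proof}

\subsection{Inversion of the Gram matrix}
By Proposition \ref{lower}, $T$ has closed range and kernel $\mc H^\perp$. So the spectrum of $G$ lies in $\{0\}\cup[c,C]$ with $c>0$, and
\begin{equation}\label{formula}
\Pi=T^*G^+T,\qquad G^+=\frac1{2\pi i}\oint z^{-1}(z-G)^{-1}dz,
\end{equation}
where the contour surrounds $[c,C]$ but not $0$. We estimate the three factors. The next lemma is an instance of the principle that localization of a matrix passes to its inverse \cite{Jaf90,Gro04}. A smooth function $\chi$ on $\Ob$ acts on $\ell_k$ by multiplying $c_\alpha$ by $\chi(x_\alpha)$, and $\ad_\chi$ denotes the commutator with this operator.

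\begin{lemma}\label{inverse}
For all integers $j,k\geq0$, the operator $\ad_\chi^kG^+$ is bounded from $\ell_j$ to $\ell_{j+k}$.
\end{lemma}

\begin{proof}
Let $\Lambda_R$ be the diagonal operator with entries $\min(\Lambda_\alpha,R)$, $R\geq1$, and let $X=(z-G)^{-1}$ with $z$ on the contour. By Lemmas \ref{orthogonality} and \ref{counting} and Schur's test, each $\ad_{\Lambda_R}^iG$ is bounded on $\ell_0$ uniformly in $R$. By the Leibniz rule, the same holds for $\ad^i_{\Lambda_R}X$. We have
\[
\Lambda_R^jX=\sum_i\binom ji(\ad_{\Lambda_R}^iX)\Lambda_R^{j-i}.
\]
Letting $R\to\infty$, we see that $X$ is bounded on $\ell_j$, uniformly in $z$. By \eqref{temperate} and Schur's test again, $\ad_\chi^kG$ maps $\ell_j$ boundedly to $\ell_{j+k}$. Finally $\ad_\chi^kX$ is a finite sum of products $X(\ad_\chi^{k_1}G)X\cdots(\ad_\chi^{k_s}G)X$ with $k_1+\dots+k_s=k$.
\end{proof}

\begin{lemma}\label{sobolev}
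The maps $T^*:\ell_{2k}\to H^k(\Omega)$ and $T:H^k(\Omega)\to\ell_{2k}$ are bounded.
\end{lemma}

\begin{proof}
View $\mc H_\alpha$ as the quotient by the sections of $\mc M$. Bounded holomorphic functions on $B_\alpha$ act on it, with norm at most their supremum. For $v\in H_0^k$ and $|\mu|\leq k$ we have
\begin{equation}\label{intertwine}
T_\alpha\big((-\partial)^\mu v\big)=\zeta^\mu T_\alpha v .
\end{equation}
Taking adjoints gives $\partial^\mu T^*_\alpha=T^*_\alpha(\zeta^\mu)^*$. Since $|\zeta|\leq C\lambda_\alpha$ on $B_\alpha$, the first assertion follows.

If $\lambda_\alpha\geq2$, then $|\nu_\alpha\cdot\zeta|\geq\lambda_\alpha/4$ on $B_\alpha$. So \eqref{intertwine} gives $\lambda_\alpha^k\|T_\alpha v\|\leq C\sum_{|\mu|\leq k}\|T_\alpha\partial^\mu v\|$, which proves the second assertion on $H_0^k$.

We reduce the general case to this one by Bell's device \cite{Bel81}. Let $f\in H^k(\Omega)$ and let $e$ be the order of $Q$. Prescribe the boundary values $\partial_\nu^jg=0$ for $j<e$. The boundary is not characteristic for $Q^*$, so the conditions $\partial_\nu^j(f-Q^*g)=0$, $0\leq j<k$, successively determine boundary values $\partial_\nu^{e+j}g\in H^{k-j-1/2}(\partial\Omega)$. The trace theorem provides $g\in H^{k+e}(\Omega)$ with these values and with norm at most $C\|f\|_{H^k}$. Since $g\in H_0^e$, we have $Q^*g\perp\mc H$. Hence $Tf=T(f-Q^*g)$, and $f-Q^*g\in H_0^k$.
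\end{proof}

\begin{proof}[Proof of Theorem \ref{bergman}]
Part (i) follows from \eqref{formula} and Lemmas \ref{inverse} and \ref{sobolev}.

For (ii), let $f$ be smooth near $x_0\in\Ob$. By (i) we may subtract a smooth function and assume that $f=0$ for $|x-x_0|<4a$, with $a>0$. Let $J_1$ and $J_0$ be the coordinate projections of $\ell_0$ onto the indices with $|x_\alpha-x_0|\leq2a$ and $|x_\alpha-x_0|\geq3a$. By \eqref{packetbound}, the components of $(1-J_0)Tf$ are $O(e^{-c\lambda_\alpha})$. Choose $\chi$ equal to $1$ for $|x-x_0|\leq2a$ and to $0$ for $|x-x_0|\geq3a$. Then $J_1G^+J_0=J_1(\ad_\chi^kG^+)J_0$ for every $k$. By Lemma \ref{inverse}, $J_1G^+Tf$ lies in every $\ell_k$, so its image under $T^*$ is smooth. The remaining terms of $T^*G^+Tf$, and each of their derivatives, are $O(e^{-c\lambda_\alpha})$ for $|x-x_0|<a$, by \eqref{packetbound}. So $\Pi f$ is smooth there.

For (iii) we may take $\chi$ smooth and real, and it suffices to show that $(1-\Pi)\chi T^*$ is compact. Since $T_\alpha^*$ takes values in $\mc H$,
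\[
(1-\Pi)\chi T^*c=(1-\Pi)\sum_\alpha\lambda_\alpha^{-1/2}U_\alpha c_\alpha,\qquad U_\alpha=\lambda_\alpha^{1/2}\big(\chi-\chi(x_\alpha)\big)T_\alpha^* .
\]
Each $U_\alpha$ is compact and sends unit vectors to packets. By Lemmas \ref{orthogonality} and \ref{counting}, $c\mapsto\sum U_\alpha c_\alpha$ is bounded on $\ell_0$. As $\lambda_\alpha\to\infty$, the operator above is a norm limit of compact operators.
\end{proof}

\begin{remark}
Take $\Omega$ to be the ball of $\CC^m$, and let $P$ consist of $\db$ and homogeneous polynomials in $\partial/\partial z$. Then (iii) is the essential normality property that Arveson \cite{Arv05} asked about for graded modules. That special case is not our subject, and we claim no priority for it.
\end{remark}

\section{Solution of the Neumann problem}
\subsection{Regularity of the Hodge projections}
\begin{definition}\label{complex}
Let $E_0,\dots,E_l$ be finite dimensional Hermitian spaces. Let $D_q$, $0\leq q<l$, be an operator with constant coefficients, of order $m_q\geq1$, from $E_q$-valued to $E_{q+1}$-valued functions. Put $D_{-1}=D_l=0$ and assume $D_qD_{q-1}=0$. The complex is \emph{elliptic} if its sequence of principal symbols $0\to E_0\to\dots\to E_l\to0$ is exact at every nonzero real covector. It is \emph{formally exact} if, for each $q\geq1$, the rows of $D_q(\zeta)$ generate the module of relations among the rows of $D_{q-1}(\zeta)$.
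\end{definition}

Spencer's complex of an involutive elliptic operator with constant coefficients is of this kind, with all $m_q=1$; see \cite{Spe69}. We write $D^*$ for the formal adjoint. In this section $u^0$ denotes the extension of $u$ by zero to $\RR^n$.

\begin{definition}\label{condition}
A section $u\in C^\infty(\Ob,E_q)$ satisfies the \emph{Neumann condition} if $(u,D_{q-1}g)=(D_{q-1}^*u,g)$ for all $g\in C^\infty(\Ob,E_{q-1})$. Equivalently, $D_{q-1}^*(u^0)=(D_{q-1}^*u)^0$.
\end{definition}

Let $\mc R_q$ be the closure of $D_q^*C_c^\infty(\Omega)$ in $L^2(\Omega,E_q)$. It is the orthogonal complement of $\ker D_q$. Every $g\in\mc R_q$ satisfies $D_{q-1}^*(g^0)=0$. In particular, the elements of $\mc R_q$ that are smooth on $\Ob$ satisfy the Neumann condition.

\begin{proof}[Proof of Theorem \ref{main}(i)]
The case $q=0$ is Theorem \ref{bergman}, and $\Pi_l$ is the identity. Let $0<q<l$. The operator
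\[
\Delta=(D_{q-1}D_{q-1}^*)^{m_q}+(D_q^*D_q)^{m_{q-1}}
\]
has invertible principal symbol. Hence the system $P=(D_q,D_{q-1}^*)$ is elliptic, with $Q=\det\Delta$. Let $\Pi$ be its Bergman projection. For $f\in L^2$, there is an orthogonal decomposition
\[
g:=f-\Pi f=g_1+g_2,\qquad g_1\in\overline{D_{q-1}C_c^\infty(\Omega)},\quad g_2\in\mc R_q,
\]
and $\Pi_qf=\Pi f+g_1$. Since $D_q(g_1^0)=0$ and $D_{q-1}^*(g_2^0)=0$, we have
\[
\Delta g_1^0=(D_{q-1}D_{q-1}^*)^{m_q}g^0\qquad\text{on }\RR^n .
\]
Applying a parametrix of $\Delta$ gives $g_1^0=Lg^0+L'g_1^0$, where $L'$ is smoothing and $L$ is a pseudodifferential operator of order zero. Being the product of a differential operator and a parametrix of one, $L$ has the transmission property. Therefore $g\mapsto(Lg^0)|_\Omega$ is bounded on each $H^k(\Omega)$, by \cite{BdM71}. It is also pseudolocal. As $\|g_1\|\leq\|f\|$, both assertions follow from Theorem \ref{bergman}.
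\end{proof}

\subsection{Canonical solutions for $D$ and $D^*$}
In the next two lemmas, smooth means smooth on $\Ob$.

\begin{lemma}\label{solveD}
Let $q\geq1$, and let $f$ be a smooth section of $E_q$ with $D_qf=0$. Then $f=D_{q-1}g$ for a smooth $g\in\mc R_{q-1}$.
\end{lemma}

\begin{proof}
The existence of a smooth solution is classical, and we recall the argument. The dual of $C^\infty(\Ob)$ is the space of distributions supported in $\Ob$. By Lemma \ref{division}, the range of $D_{q-1}^*$ on this space is defined by linear conditions on the jets of the Laplace transform. So it is weakly closed. By the closed range theorem, $D_{q-1}C^\infty(\Ob)$ is the annihilator of the kernel of $D_{q-1}^*$. By formal exactness and Lemma \ref{division}, that kernel is the range of $D_q^*$, which annihilates $f$. Thus $f=D_{q-1}g'$ with $g'$ smooth. The section $g=g'-\Pi_{q-1}g'$ is smooth by Theorem \ref{main}(i).
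\end{proof}

\begin{lemma}\label{solveDstar}
If $g\in\mc R_q$ is smooth, then $g=D_q^*w$ for a smooth $w$ that satisfies $D_{q+1}w=0$ and the Neumann condition.
\end{lemma}

\begin{proof}
We may assume $q<l$. We first solve to infinite order at the boundary, as is done for $\db$ in \cite{AH72}. Let $\varrho$ be a defining function that is positive in $\Omega$. Suppose that $g=\varrho^kb$ with $b$ smooth and $k\geq0$. If $q\geq1$, the most singular term of the equation $D_{q-1}^*(g^0)=0$ shows that the principal symbol of $D_{q-1}^*$ at $d\varrho$ annihilates $b$ on $\partial\Omega$. For every $q\geq0$, ellipticity then puts $b|_{\partial\Omega}$ in the image of the principal symbol of $D_q^*$, which has constant rank. So there is a smooth $a$ with
\[
g-D_q^*(\varrho^{k+m_q}a)=O(\varrho^{k+1}).
\]
The left side again lies in $\mc R_q$, since $\varrho^{k+m_q}a\in H_0^{m_q}$. Repeating this step and using Borel's lemma, we find a smooth $w_0\in H_0^{m_q}$ such that $g'=g-D_q^*w_0$ vanishes to infinite order on $\partial\Omega$.

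Since $g'\in\mc R_q$, its Laplace transform is locally in the image of $\bar D_q^t(\zeta)$. Lemma \ref{division} gives $g'=D_q^*w_1$ with $w_1\in C^\infty(\RR^n)$ supported in $\Ob$. Then $w_0+w_1$ satisfies the equation and the Neumann condition. By Theorem \ref{main}(i), the section $w=\Pi_{q+1}(w_0+w_1)$ differs from it by a smooth element of $\mc R_{q+1}$. Such an element satisfies the Neumann condition and is annihilated by $D_q^*$.
\end{proof}

\subsection{The Neumann operator}
\begin{proof}[Proof of Theorem \ref{main}(ii)]
Write $f=f'+f''$ with $f'=\Pi_qf$ and $f''\in\mc R_q$. Both terms are smooth, and $f'=0$ if $q=0$.

If $q\geq1$, Lemma \ref{solveD} gives $f'=Dg$ with $g\in\mc R_{q-1}$ smooth. Lemma \ref{solveDstar} then gives $g=D^*u'$, where $Du'=0$ and $u'$ satisfies the Neumann condition. If $q=0$, put $u'=0$.

Lemma \ref{solveDstar} also gives $f''=D^*w$, where $Dw=0$ and $w$ satisfies the Neumann condition. Lemma \ref{solveD} gives $w=Du''$ with $u''\in\mc R_q$ smooth. If $q=l$, put $w=0$ and $u''=0$.

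The section $u=u'+u''$ is smooth, with $D^*u=D^*u'$ and $Du=w$. So it solves \eqref{neumann}.

Suppose that $u$ solves \eqref{neumann} with $f=0$. Integration by parts gives $Du=0$ and $D^*u=0$. If $q=0$, then $u=0$ because $u\perp\ker D$. If $q\geq1$, then $u=Dg$ with $g$ smooth, and $\|u\|^2=(D^*u,g)=0$. This proves uniqueness. Thus $DD^*+D^*D$ is a continuous bijection between closed subspaces of $C^\infty(\Ob,E_q)$, and its inverse is continuous by the open mapping theorem.
\end{proof}

Write $u=Nf$. For $q\geq1$, every $f\in C^\infty(\Ob,E_q)$ now has the orthogonal decomposition
\[
f=DD^*Nf+D^*DNf
\]
into sections smooth up to the boundary. If $Df=0$, then $D^*Nf$ is the solution of $Dv=f$ of least norm. We end by showing that these conclusions cannot be obtained from an $L^2$ estimate for $N$.

\begin{example}\label{loss}
Let $\Omega$ be the unit ball of $\CC^2$. Let $J$ be the shift on $\CC^k$, given by $Je_i=e_{i+1}$ and $Je_k=0$. On $\CC^k$-valued $(0,\bullet)$-forms consider
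\[
D=\db+d\bar z_1\wedge J\,\partial_{z_2}.
\]
This complex has a filtration whose quotients are Dolbeault complexes, so it is elliptic and formally exact. The form $f_j=z_2^j\,e_1\,d\bar z_1$ is closed, and $\|f_j\|^2_{H^s}\asymp j^{2s-2}$ for integers $s\geq0$.

If $Dv=f_j$, then the last component of $v$ satisfies $\partial_{\bar z_1}^kv_k=(-\partial_{z_2})^{k-1}z_2^j$. On a disc of radius $\rho$, a function $\phi$ with $\partial_{\bar z}^k\phi$ equal to a constant $a$ has $\|\phi\|^2\geq c\rho^{2k+2}|a|^2$, as one sees by pairing with a rescaled bump. Applying this on each slice where $z_2$ is constant, we get for large $j$
\[
\|v\|^2\geq cj^{2k-2}\int_{|z_2|<1}(1-|z_2|^2)^{k+1}|z_2|^{2(j-k+1)}\geq c'j^{k-4}.
\]
Take $v=D^*Nf_j$. Then $\|v\|^2=(f_j,Nf_j)$, so $\|Nf_j\|\geq c''j^{k-3}$. Hence $N$ is not bounded from $H^s$ to $L^2$ when $s<k-2$. For $k\geq3$ it is not bounded on $L^2$, although by Theorem \ref{main} the projection $DD^*N$ is bounded on every $H^s$.
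\end{example}

\end{document}
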